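\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\title{Small values of oscillating Hardy--Ramanujan expansions and applications to ties and sign changes in partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circle method, partitions, sign changes, determinant method, transcendence measures}

\begin{document}
\begin{abstract}
Let $p(a,b,n)$ count the partitions of $n$ whose number of parts is congruent to $a$ modulo $b$. We prove that the ties $p(a_1,b,n)=p(a_2,b,n)$ with $n\le x$ number $O(\log\log x)$. Outside a set of the same size, we determine the sign of the difference. We also prove Andrews' 1986 conjecture that the coefficients of Ramanujan's series $v_1(q)$ tend to infinity in absolute value, up to $O(\log\log x)$ exceptions. Earlier work gave exceptional sets of density zero. The proofs combine the circle method with the determinant method and Mahler's transcendence measure for $\pi$.
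\end{abstract}
\maketitle

\section{Introduction and statement of results}

A \textit{partition} of $n$ is a way of writing $n$ as an unordered sum of positive integers, which are called its \textit{parts}. Hardy and Ramanujan \cite{HR} created the circle method to find the size of the number $p(n)$ of partitions of $n$. Their main term is positive. For signed counts of partitions the main term may oscillate, and it then says little about the coefficients near its zeros. This paper is about those coefficients.

Let $p(a,b,n)$ count the partitions of $n$ whose number of parts is congruent to $a$ modulo $b$. Put $\zeta_b:=e^{2\pi i/b}$ and $\Li_j(z):=\sum_{m\ge1}z^m/m^j$, and take principal branches throughout. Building on work of Boyer--Goh \cite{BG} and Parry \cite{Parry}, Bridges, Franke and Garnowski \cite{BFG} showed for $b\ge5$ and $a_1\not\equiv a_2\pmod b$ that
\begin{equation}\label{E:BFG}
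p(a_1,b,n)-p(a_2,b,n)=Bn^{-\frac34}e^{2\lambda_1\sqrt n}\left(\cos\left(\beta+2\lambda_2\sqrt n\right)+o(1)\right),
\end{equation}
where
$$
\lambda=\lambda_1+i\lambda_2:=\sqrt{\Li_2(\zeta_b)},\qquad Be^{i\beta}:=\frac{\zeta_b^{-a_1}-\zeta_b^{-a_2}}{b}\sqrt{\frac{(1-\zeta_b)\lambda}{\pi}},\qquad B>0.
$$
The cosine has about $\sqrt x$ zeros up to $x$, and near each of them \eqref{E:BFG} does not tell us which class is ahead, or whether there is a tie. Ties do occur: $p(1,6,7)=p(5,6,7)=2$. A better error term cannot settle the matter alone, since one also has to show that the zeros of the main term stay away from the integers. For linear recurrences, questions of this kind are answered by the Skolem--Mahler--Lech theorem \cite{Lech}, whose $p$-adic proof is not available here.

Call a set of positive integers \textit{thin} if the number of its elements in $[x,x^2]$ is bounded independently of $x$. A thin set has $O(\log\log x)$ elements up to $x$, and finite unions of thin sets are thin.

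\begin{theorem}\label{T:ties}
Let $b\ge2$, let $r_0,\dots,r_{b-1}\in\Q$ be not all zero, and put $\Delta(n):=\sum_{a}r_a\,p(a,b,n)$. There is a constant $c>0$ such that
$$
\log|\Delta(n)|=c\sqrt n+O(\log n)
$$
for all $n$ outside a thin set. In particular, the numbers $p(0,b,n),\dots,p(b-1,b,n)$ are pairwise distinct for all but $O(\log\log x)$ integers $n\le x$.
\end{theorem}

Moreover, finitely many corrections to the phase in \eqref{E:BFG} give a rule for the sign that is almost never wrong.

\begin{theorem}\label{T:signs}
Let $b\ge5$ and $a_1\not\equiv a_2\pmod b$. There are $R\in\N$ and explicit real numbers $\gamma_1,\dots,\gamma_R$, depending only on $b$, such that outside a thin set
$$
\operatorname{sgn}\big(p(a_1,b,n)-p(a_2,b,n)\big)=\operatorname{sgn}\cos\Big(\beta+2\lambda_2\sqrt n+\sum_{j=1}^R\gamma_jn^{-\frac j2}\Big).
$$
The first of them is $\gamma_1=\im\big(\frac{\zeta_b\lambda}{12(1-\zeta_b)}-\frac3{16\lambda}\big)$.
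\end{theorem}

The same difficulty lies behind an older problem. Write $(w;q)_m:=\prod_{0\le j<m}(1-wq^j)$. Andrews \cite{Andrews} studied the series
$$
v_1(q):=\sum_{m\ge0}\frac{q^{m(m+1)/2}}{(-q^2;q^2)_m}=:\sum_{n\ge0}V_1(n)q^n
$$
from Ramanujan's Lost Notebook. Its coefficients are sometimes very small compared with their neighbours: for $292\le n\le296$ they are $-367,\,4,\,375,\,9,\,-381$. Nevertheless, his Conjecture~3 states that $|V_1(n)|\to\infty$.

Folsom, Males, Rolen and Storzer \cite{FMRS} found an oscillating asymptotic formula for $V_1(n)$. They deduced Conjecture~3 away from a set of density zero, as well as Andrews' Conjecture~4. El Bachraoui \cite{ElB} then proved Conjectures~5 and~6, and the companion series $v_2,v_3,v_4$ are treated in \cite{Kalita,KKSW}. Thus Conjecture~3 is the one that has not been proved as stated. An asymptotic formula with relative error $O(n^{-1/2})$ leaves about $\sqrt x$ indices up to $x$ undecided. We reduce this to $O(\log\log x)$.

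\begin{theorem}\label{T:Andrews}
Let $c:=\frac12\sqrt{\im\Li_2(\zeta_6)}=0.5037\ldots$. For all $n$ outside a thin set,
$$
\log|V_1(n)|=c\sqrt n+O(\log n).
$$
In particular, $|V_1(n)|\to\infty$ after the removal of a set with $O(\log\log x)$ elements up to $x$.
\end{theorem}

These results are cases of a general criterion, Theorem \ref{T:criterion}, which also applies to vanishing coefficients of non-modular products (Theorem \ref{T:products}). The criterion rests on the following Diophantine statement, in which $\|\cdot\|$ is the distance to the nearest integer.

\begin{theorem}\label{T:dioph}
Let $s,h\in\N$, and let $\theta_j$ $(j\ge-h)$ be real numbers such that $\pi$ is algebraic over the field $\Q(\theta_{-h},\theta_{-h+1},\dots)$. Then for every sufficiently large $R$, the solutions $n\in\N$ of
\begin{equation}\label{E:dioph}
\Big\|\sum_{j=-h}^R\theta_jn^{-\frac js}\Big\|\le n^{-\frac Rs}
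\end{equation}
form a thin set.
\end{theorem}

The proof starts with the determinant method of Bombieri and Pila \cite{BP}. The closest earlier result is due to Wilkie \cite{Wilkie}, who obtained the bound $O(\log\log x)$ for integer points on the graph of a transcendental function given by a convergent Puiseux series. Our points lie only near a curve, and our series need be neither convergent nor transcendental. In place of functional transcendence we use arithmetic. Many solutions in one interval $[x,x^2]$ would give algebraic approximations to $\pi$ that are better than a theorem of Mahler allows.

In the applications the leading coefficient is $2\lambda_2/\pi$, and we use nothing about its arithmetic nature. The number $\pi$ is recovered by comparing this coefficient with one of the first correction terms of the circle method.

\begin{remark}
We do not prove that the exceptional sets are finite, so Andrews' conjecture in its literal form remains open. For a fixed $R$, the bound in Theorem \ref{T:dioph} cannot be improved without information on the leading coefficient. Indeed, fix all the other coefficients. A given $n$ solves \eqref{E:dioph} when $\theta_{-h}$ lies in certain intervals of length $2n^{-(R+h)/s}$ and spacing $n^{-h/s}$. Nesting such intervals gives values of $\theta_{-h}$ with $\gg\log\log x$ solutions up to $x$.
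\end{remark}

Section 2 collects the tools that we need. In Section 3 we establish the general criterion and derive the applications, assuming Theorem \ref{T:dioph} and two asymptotic lemmas. Theorem \ref{T:dioph} is proved in Section 4, and the two lemmas in Section 5.

\section{Preliminaries}

\subsection{Two arithmetic tools}
The height of a polynomial is the largest absolute value of its coefficients.

\begin{theorem}[Mahler \cite{Mahler}]\label{T:Mahler}
For every $D\in\N$ there are $c,C>0$ such that $|W(\pi)|\ge cH^{-C}$ for all nonzero $W\in\Z[Y]$ of degree at most $D$ and height at most $H$.
\end{theorem}

\begin{theorem}[effective Nullstellensatz, see \cite{Kollar}]\label{T:Null}
Let $f,f_1,\dots,f_k\in\Q[x_1,\dots,x_l]$ have degree at most $D$, and suppose that $f$ vanishes at all common complex zeros of the $f_i$. Then $f^E=\sum_i u_if_i$ with $u_i\in\Q[x_1,\dots,x_l]$, where $E$ and the degrees of the $u_i$ are bounded in terms of $k$, $l$ and $D$.
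\end{theorem}

\subsection{Estimates for products}
A \textit{cone} is a set $\{t:|\im t|\le M\re t\}$. All asymptotic statements about $t\to0$ hold uniformly in any fixed cone.

\begin{lemma}\label{L:crude}
Fix $\alpha>0$. Let $|Q|=e^{-\sigma}<1$ and $|w|\le|Q|^\alpha$.

\textup{(1)} If $Q=\xi e^{-t}$ for a fixed root of unity $\xi$ of order $k$, then uniformly in $w$,
$$
\log(w;Q)_\infty=-\frac{\Li_2(w^k)}{k^2t}+o\left(\frac1\sigma\right),\qquad t\to0.
$$

\textup{(2)} For each $\eta>0$ there are $K$ and $M$ such that $|\log(w;Q)_\infty|\le\eta/\sigma$, unless $Q=\xi e^{-t}$ with $\xi$ of order at most $K$ and $|\im t|\le M\sigma$.
\end{lemma}

\begin{proof}
In the series
$$
-\log(w;Q)_\infty=\sum_{l\ge1}\frac{w^l}{l(1-Q^l)},
$$
the $l$-th term has modulus at most $e^{-\alpha l\sigma}/(l(1-e^{-l\sigma}))\ll_\alpha 1/(l^2\sigma)$. In (1), the quotient $t/(1-Q^l)$ tends to $1/l$ if $k\mid l$ and to $0$ otherwise, so dominated convergence gives the claim. In (2), the terms with $l>K$ contribute $O(1/(K\sigma))$. For $l\le K$ we have $|1-Q^l|\ge|\sin(\frac l2\arg Q)|\ge lM\sigma/\pi$ outside the excluded arcs, so these terms contribute $O(1/(M\sigma))$.
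\end{proof}

We also use the standard complete expansion
\begin{equation}\label{E:EM}
\log\left(we^{-\alpha t};e^{-t}\right)_\infty\sim-\sum_{j\ge0}\frac{B_j(1-\alpha)}{j!}\Li_{2-j}(w)\,t^{j-1},
\end{equation}
where the $B_j$ are the Bernoulli polynomials. It holds uniformly for $w$ in compact subsets of $\{|w|\le1\}\setminus\{1\}$, by Euler--Maclaurin summation applied to $\log(1-we^{-z})$; see \cite[Theorem 1.2]{BJM}. Recall that $\Li_{2-j}\in\Q(w)$ for $j\ge2$. For $w=1$ and $\alpha\in\Q_{>0}$, the residues of the Mellin transform $\Gamma(s)\zeta(s,\alpha)\zeta(s+1)$ give instead
\begin{equation}\label{E:EM1}
\log\left(e^{-\alpha t};e^{-t}\right)_\infty\sim-\frac{\pi^2}{6t}+\left(\frac12-\alpha\right)\log t+\log\frac{\sqrt{2\pi}}{\Gamma(\alpha)}+\sum_{j\ge1}\rho_jt^j,\qquad\rho_j\in\Q.
\end{equation}

\subsection{A Bessel integral}
Let $\sigma=\re t>0$ and $W\in\C$. Expanding both sides shows that $(\re\sqrt W)^2-\sigma\re(W/t)=(\im(\bar t\sqrt W))^2/|t|^2$. This gives an inequality used by Parry \cite{Parry}:
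\begin{equation}\label{E:Parry}
\sigma\re\frac Wt\le\big(\re\sqrt W\big)^2=\frac{|W|+\re W}2,\qquad\text{with equality if and only if }\frac{\sqrt W}{t}\in\R.
\end{equation}

Fix $\lambda=\lambda_1+i\lambda_2$ with $\lambda_1>0$, and write $N:=\sqrt n$. We always apply Cauchy's formula on the circle $|q|=e^{-\sigma}$ with $\sigma=\lambda_1/N$. A function is \textit{negligible} if it is $O(e^{(\lambda_1^2-\eta)/\sigma})$ for some $\eta>0$. Its contribution to the coefficient of $q^n$ is then $O(e^{(2\lambda_1-\eta/\lambda_1)N})$. Recall also that for $|\arg z|\le\frac\pi2-\delta$ the modified Bessel function satisfies
\begin{equation}\label{E:Bessel}
I_\nu(z)\sim\frac{e^z}{\sqrt{2\pi z}}\sum_{m\ge0}\frac{(-1)^m}{m!\,(8z)^m}\prod_{l=1}^m\left(4\nu^2-(2l-1)^2\right),\qquad z\to\infty.
\end{equation}

\begin{lemma}\label{L:Wright}
Let $\kappa\in\R$ and $M>|\lambda_2|/\lambda_1$. Suppose that a continuous function $S$ satisfies $S(t)\sim t^\kappa e^{\lambda^2/t}\sum_{j\ge0}A_jt^j$ in a sector around the ray $\arg t=\arg\lambda$, and is negligible in the rest of the cone $|\im t|\le M\re t$. Then for every $R$,
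$$
\frac1{2\pi i}\int_{\sigma-iM\sigma}^{\sigma+iM\sigma}S(t)e^{nt}\,dt=\sum_{j=0}^RA_j\Big(\frac\lambda N\Big)^{\kappa+j+1}I_{\kappa+j+1}(2\lambda N)+O\left(e^{2\lambda_1N}N^{-\kappa-R-\frac52}\right).
$$
\end{lemma}

\begin{proof}
By \eqref{E:Parry}, we have $|e^{\lambda^2/t+nt}|\le e^{2\lambda_1N}$ on the line $\re t=\sigma$, and $e^{\lambda^2/t}$ is negligible outside the sector. We may therefore replace $S$ by the terms with $j\le R+1$ of its expansion, and then enlarge $M$. For large $M$ we may also attach two horizontal rays running to $-\infty$, since $|\lambda^2/t|\le|\lambda|^2/(M\sigma)$ on them. Over the resulting Hankel contour, Schl\"afli's formula gives
$$
\frac1{2\pi i}\int t^{\nu-1}e^{\lambda^2/t+nt}\,dt=\Big(\frac\lambda N\Big)^\nu I_{-\nu}(2\lambda N).
$$
The lemma follows from \eqref{E:Bessel}, which is even in $\nu$.
\end{proof}

\subsection{The dilogarithm on the unit circle}
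Let $\LL(y):=-\int_0^y\log(2\sin x)\,dx$. For $0\le y\le\pi$,
\begin{equation}\label{E:dilog}
\Li_2\left(e^{2iy}\right)=\frac{\pi^2}6-y(\pi-y)+2i\LL(y).
\end{equation}
Hence $\re\Li_2(\zeta)\in\Q\pi^2$ for every root of unity $\zeta$. On $[0,\frac\pi2]$ the function $\LL$ is nonnegative, vanishes at the endpoints, and has the unique maximum $\LL(\frac\pi6)=0.50747\ldots$.

\begin{lemma}[{\cite[Proposition 4]{BoyerParry}}]\label{L:mono}
The function $\theta\mapsto\re\sqrt{\Li_2(e^{i\theta})}$ decreases on $[0,\pi]$.
\end{lemma}

The decrease is strict, because the function is analytic and nonconstant on $(0,\pi)$.

\section{Main results and applications}

\subsection{Oscillating expansions}
Let $c(n)$ be a real sequence defined on a residue class. We say that it has an \textit{oscillating expansion} if, for every $R$,
\begin{equation}\label{E:osc}
c(n)=\re\bigg(C\sum_{j=0}^RA_j\Big(\frac\lambda N\Big)^{\kappa+j+1}I_{\kappa+j+1}(2\lambda N)\bigg)+O\left(e^{2\lambda_1N}N^{-\kappa-R-\frac52}\right),
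\end{equation}
where $C\in\C\setminus\{0\}$, $A_0=1$, $\kappa\in\Q$, $\lambda_1>0$ and $\lambda_2\ne0$. Define $B>0$ and $\beta\in\R$ by $Be^{i\beta}:=C\lambda^{\kappa+1/2}/(2\sqrt\pi)$, and define $\ell_j$ by the formal identity
\begin{equation}\label{E:ell}
\exp\Big(\sum_{j\ge1}\ell_jz^j\Big)=\sum_{j,m\ge0}\frac{A_j(\lambda z)^j(-z)^m}{m!\,(16\lambda)^m}\prod_{l=1}^m\left(4(\kappa+j+1)^2-(2l-1)^2\right).
\end{equation}
Put $\gamma_j:=\im\ell_j$ and
$$
\Theta_R(N):=\beta+2\lambda_2N+\sum_{j=1}^R\gamma_jN^{-j}.
$$

\begin{theorem}\label{T:criterion}
Let $c(n)$ have an oscillating expansion in which $\re(\lambda^2)\in\Q\pi^2$ and $A_1,A_2$ are algebraic. Assume that either $\kappa\notin\{-\frac12,-\frac32\}$, or $\kappa=-\frac12$ and $\im A_1\neq0$. Then for every sufficiently large $R$ and all $n$ in the class outside a thin set,
$$
\operatorname{sgn}c(n)=\operatorname{sgn}\cos\Theta_R\big(\sqrt n\big)\ne0\qquad\text{and}\qquad\log|c(n)|=2\lambda_1\sqrt n+O(\log n).
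$$
\end{theorem}

\begin{proof}
Write $\frac1\pi\Theta_R(N)-\frac12=\sum_{j=-1}^R\theta_jN^{-j}$, and let $\mathbb K$ be the algebraic closure of $\Q(\theta_{-1},\theta_1,\theta_2)$ in $\C$. We first show that $\pi\in\mathbb K$. Put $\mu:=\lambda/\pi$. Since $\im\mu=\theta_{-1}/2$ and $(\re\mu)^2-(\im\mu)^2\in\Q$, both $\mu$ and $\bar\mu$ lie in $\mathbb K$. From \eqref{E:ell} we get
$$
\ell_1=A_1\lambda-\frac{(2\kappa+1)(2\kappa+3)}{16\lambda},\qquad\text{so}\qquad\theta_1=\im(A_1\mu)-\frac{(2\kappa+1)(2\kappa+3)}{16\pi^2}\im\frac1\mu.
$$
As $\im(1/\mu)\ne0$, this gives $\pi\in\mathbb K$ when $\kappa\notin\{-\frac12,-\frac32\}$. If $\kappa=-\frac12$, then $\ell_2=(A_2-\frac12A_1^2)\lambda^2-\frac12A_1$, and hence
$$
\pi^2\im\left(\left(A_2-\tfrac12A_1^2\right)\mu^2\right)-\pi\theta_2-\tfrac12\im A_1=0.
$$
This is an equation for $\pi$ over $\mathbb K$ with nonzero constant term, so again $\pi\in\mathbb K$.

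Now apply Theorem \ref{T:dioph} with $s=2$ and $h=1$. For large $R$ and all $n$ outside a thin set, we obtain
$$
|\cos\Theta_R(N)|\ge2\left\|\tfrac1\pi\Theta_R(N)-\tfrac12\right\|>2N^{-R}.
$$
On the other hand, \eqref{E:Bessel}, \eqref{E:osc} and \eqref{E:ell} give
$$
c(n)=BN^{-\kappa-\frac32}\exp\Big(2\lambda_1N+\sum_{j=1}^R\re(\ell_j)N^{-j}\Big)\Big(\cos\Theta_R(N)+O\big(N^{-R-1}\big)\Big).
$$
Both claims follow after finitely many further $n$ are discarded.
\end{proof}

\subsection{Applications to partitions and products}
For $\Delta(n)$ as in Theorem \ref{T:ties}, let $P(x):=\sum_ar_ax^a$. Orthogonality of roots of unity gives
\begin{equation}\label{E:gen}
\sum_{n\ge0}\Delta(n)q^n=\frac1b\sum_{\zeta^b=1}\frac{P(\zeta^{-1})}{(\zeta q;q)_\infty}.
\end{equation}
Let $\mathcal D$ be the set of divisors $d$ of $b$ with $P(\zeta_d)\ne0$. It is nonempty because $\deg P<b$. Since $P$ is rational, a root $\zeta$ contributes to \eqref{E:gen} exactly when its order lies in $\mathcal D$.

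The next two lemmas are proved in Section 5. Their leading terms are due to \cite{BFG} and \cite{FMRS}, respectively.

\begin{lemma}\label{L:race}
Let $d:=\max\mathcal D$. Suppose that $1\notin\mathcal D$, and that either $d\ge5$, or $d=4$ and $2\notin\mathcal D$. Then $\Delta(n)$ has an oscillating expansion with algebraic $A_j$ and
$$
\lambda=\sqrt{\Li_2(\zeta_d)},\qquad\kappa=0,\qquad C=\frac2bP\left(\zeta_d^{-1}\right)\sqrt{1-\zeta_d},\qquad A_1=\frac{\zeta_d}{12(1-\zeta_d)}.
$$
\end{lemma}

\begin{lemma}\label{L:v1}
On each residue class modulo $4$, the sequence $V_1(n)$ has an oscillating expansion with $\lambda^2=\frac i4\LL(\frac\pi6)$, $\kappa=-\frac12$, algebraic $A_j$, and $\im A_1\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{T:ties}, \ref{T:signs} and \ref{T:Andrews}]
Theorem \ref{T:Andrews} follows from Theorem \ref{T:criterion} and Lemma \ref{L:v1}. In the same way, Lemma \ref{L:race} and \eqref{E:dilog} give Theorem \ref{T:signs}, where $d=b$. They also give Theorem \ref{T:ties} whenever the lemma applies.

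Three cases of Theorem \ref{T:ties} remain, and in each of them there are only finitely many exceptions. We use the asymptotic formulas of \cite[Section 3.1]{BFG} for the coefficients $Q_n(\zeta)$ of $(\zeta q;q)_\infty^{-1}$. If $1\in\mathcal D$, then $\Delta(n)\sim P(1)p(n)/b$. If $2\in\mathcal D\subset\{2,3,4\}$, then $\Delta(n)\sim P(-1)Q_n(-1)/b$, where $|Q_n(-1)|\asymp n^{-3/4}e^{\pi\sqrt{n/6}}$. Finally, let $\mathcal D=\{3\}$. Then $\Delta(n)=\frac2b\re(P(\zeta_3^{-1})Q_n(\zeta_3))$, and
$$
Q_n(\zeta_3)\sim c_0\,e^{-\frac{\pi i}{18}}\zeta_3^{-2n}n^{-\frac23}e^{\frac{2\pi}3\sqrt{\frac n6}}
$$
with $c_0>0$. The real part of $e^{-\pi i/18}\alpha$ is nonzero for every nonzero $\alpha\in\Q(\zeta_3)$, since otherwise $e^{\pi i/9}=-\alpha/\bar\alpha$ would lie in $\Q(\zeta_3)$. So the main term is nonzero on each class modulo $3$.
\end{proof}

Next we consider a general periodic product
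$$
f(q)=\prod_{j=1}^J\left(w_jq^{m_j};q^{d_j}\right)_\infty^{e_j}=\sum_{n\ge0}c(n)q^n,
$$
with roots of unity $w_j$, with $m_j,d_j\in\N$, and with $e_j\in\Z$. When $f$ is modular, its coefficients can vanish on whole progressions \cite{RS}. For a root of unity $\xi$, put $q=\xi e^{-t}$ and split the factors of each symbol into classes modulo the order of $\xi$. Then \eqref{E:EM}, \eqref{E:EM1} and \eqref{E:dilog} give
\begin{equation}\label{E:prod}
f\left(\xi e^{-t}\right)\sim C_\xi\,t^{\kappa_\xi}e^{W_\xi/t}\Big(1+\sum_{j\ge1}A_{\xi,j}t^j\Big),
\end{equation}
where $C_\xi\ne0$, $\kappa_\xi\in\Q$, $\re W_\xi\in\Q\pi^2$, and the $A_{\xi,j}$ are algebraic.

\begin{theorem}\label{T:products}
Suppose that $f$ has real coefficients and that $\re\sqrt{W_{\xi'}}<\re\sqrt{W_\xi}$ for all roots of unity $\xi'\ne\xi,\bar\xi$. If $W_\xi\notin\R$ and $\kappa_\xi\notin\{-\frac12,-\frac32\}$, then outside a thin set we have $c(n)\ne0$ and $\log|c(n)|=2\re\sqrt{W_\xi n}+O(\log n)$.
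\end{theorem}

\begin{proof}
Take $\lambda=\sqrt{W_\xi}$. By Lemma \ref{L:crude} (2), $f$ is negligible outside arcs of length $O(\sigma)$ around finitely many roots of unity. By \eqref{E:Parry} and \eqref{E:prod}, it is negligible on all of these arcs except those at $\xi$ and $\bar\xi$. These two roots are distinct because $W_{\bar\xi}=\overline{W_\xi}$, and their contributions are complex conjugates. Lemma \ref{L:Wright} gives \eqref{E:osc} with $C=2\xi^{-n}C_\xi$ on each class modulo the order of $\xi$. Now apply Theorem \ref{T:criterion}.
\end{proof}

\subsection{Examples}

\begin{example}
For $p(1,6,n)-p(5,6,n)$, the authors of \cite{BFG} compare the first eleven sign changes with the zeros of the cosine in \eqref{E:BFG}. They find two discrepancies: the predicted indices $27$ and $777$ should be $26$ and $776$. The corresponding zeros are approximately $27.02$ and $777.11$. Here $\gamma_1\approx0.144$, and the first correction in Theorem \ref{T:signs} moves each zero by about $-\gamma_1/\lambda_2\approx-0.23$. This accounts for both discrepancies.
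\end{example}

\begin{example}
Let $f=(q^2;q^3)_\infty/(q;q^3)_\infty$, whose oscillating coefficients are discussed in \cite{GJ}. If $\xi^3$ has order $k$, then $W_\xi=(\Li_2(\xi^k)-\Li_2(\xi^{2k}))/(3k^2)$. This is either $0$ or $\pm W_{\zeta_3}/k^2$, and $W_{\zeta_3}$ is nonzero and purely imaginary. Also $\kappa_{\zeta_3}=0$. By Theorem \ref{T:products}, at most $O(\log\log x)$ of the first $x$ coefficients of $f$ vanish.
\end{example}

\section{Proof of Theorem \ref{T:dioph}}

By hypothesis there are $r\ge0$ and a polynomial
$$
F=F_0Y^e+F_1Y^{e-1}+\dots+F_e,\qquad F_i\in\Z[T_{-h},\dots,T_r],
$$
such that $F(\theta,\pi)=0$ and $F_0(\theta)\ne0$. Here $\theta$ indicates the substitution $T_j=\theta_j$. Put
$$
d:=4(s+h)+1,\qquad D:=d^2,\qquad w:=(s+h)d,\qquad J:=w+d(r+h+1).
$$
Note that $D-1>4w$. Let $m>\max(D,J)$ be an integer, to be chosen at the end, and let
$$
R>\max\big(2wD,\,(2s+3)m\big).
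$$
Implied constants may depend on $m$, $R$, $F$ and the $\theta_j$. The exponents $C_1$ and $C_2$ below depend only on $s$, $h$, $r$ and $F$.

Suppose that $x$ is large and that \eqref{E:dioph} has distinct solutions $n_1,\dots,n_m\in[x,x^2]$. We will derive a contradiction. Let $k_i$ be the integer nearest to the sum in \eqref{E:dioph} for $n=n_i$, and put
$$
X:=x^{\frac1s},\qquad z_i:=n_i^{-\frac1s},\qquad y(z):=\sum_{j=-h}^R\theta_jz^{j+h}.
$$
Then
\begin{equation}\label{E:points}
X^{-2}\le z_i\le X^{-1},\qquad|z_i-z_j|\gg X^{-2(s+1)}\quad(i\ne j),\qquad z_i^hk_i=y(z_i)+O\left(X^{-R}\right).
\end{equation}

\subsection*{Step 1: the solutions lie on a rational curve}
Consider the integer matrix with rows indexed by $1\le i\le m$, columns indexed by $0\le a,b<d$, and entries $n_i^ak_i^b$. By \eqref{E:points},
$$
z_i^w\,n_i^ak_i^b=\psi_{ab}(z_i)+O\left(X^{-R}\right),\qquad\text{where }\psi_{ab}(z):=z^{w-sa-hb}y(z)^b\in\R[z].
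$$
For any $D$ rows, the determinant of $(\psi_{ab}(z_i))$ is a fixed alternating polynomial in the $z_i$. It is divisible by their Vandermonde determinant, so it is $O(X^{-D(D-1)/2})$. Every $D\times D$ minor of the integer matrix is therefore
$$
\ll X^{2wD}\left(X^{-\frac{D(D-1)}2}+X^{-R}\right)=o(1),
$$
and hence vanishes. So the matrix has rank less than $D$. Its entries are $O(X^{2w})$. By Cramer's rule there is a nonzero $P\in\Z[U,V]$, of degree less than $d$ in each variable, such that $P(n_i,k_i)=0$ for all $i$ and $P$ has height $O(H)$, where
$$
H:=X^{2wD}.
$$

\subsection*{Step 2: the series almost satisfies the equation of the curve}
Let
$$
\widetilde P(z,y):=z^wP\left(z^{-s},z^{-h}y\right)\in\Z[z,y].
$$
This polynomial is nonzero, of degree at most $w$ in $z$ and less than $d$ in $y$. The polynomial $G(z):=\widetilde P(z,y(z))$ has height $O(H)$, and \eqref{E:points} gives $G(z_i)\ll HX^{-R}$. Divide with remainder:
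$$
G(z)=G_1(z)\prod_{i=1}^m(z-z_i)+G_2(z),\qquad\deg G_2<m.
$$
The quotient $G_1$ has height $O(H)$, and the coefficient of $z^j$ in the product is $O(X^{j-m})$. By Lagrange interpolation and \eqref{E:points}, the height of $G_2$ is $\ll HX^{2(s+1)m-R}\ll HX^{-m}$.

For $0\le j\le J$, let $g_j\in\Z[T_{-h},\dots,T_{J-h}]$ be the coefficient of $z^j$ in
$$
\widetilde P\Big(z,\sum_{l=-h}^{J-h}T_lz^{l+h}\Big).
$$
It has degree less than $d$ and height $O(H)$. Since $R>J$, the coefficient of $z^j$ in $G$ is $g_j(\theta)$. We conclude that
\begin{equation}\label{E:gsmall}
g_j(\theta)\ll HX^{J-m}\qquad(0\le j\le J).
\end{equation}

\subsection*{Step 3: elimination}
We claim that $(T_{-h},\dots,T_r)$ takes fewer than $d$ values on the set of common complex zeros of $g_0,\dots,g_J$. To see this, factor
$$
\widetilde P(z,y)=p_0(z)\prod_\nu\big(y-y_\nu(z)\big)
$$
over the field of Puiseux series in $z$. There are fewer than $d$ roots $y_\nu$, and $p_0$ vanishes to order at most $w$ at $0$. At a common zero of the $g_j$, substitute $y=\sum_lT_lz^{l+h}$. The left side then has order greater than $J$, so some factor $y-y_\nu$ has order greater than $r+h$. That root $y_\nu$ determines $T_{-h},\dots,T_r$, which proves the claim.

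Introduce one more variable $Z$. On the set of common zeros of
$$
g_0,\ \dots,\ g_J,\quad F,\quad F_0Z-1,
$$
the variable $Y$ takes at most $de$ values. The set of these values is stable under all automorphisms of $\C$. Hence a nonzero polynomial in $\Q[Y]$ of degree at most $de$ vanishes on it. By Theorem \ref{T:Null} there is an identity
\begin{equation}\label{E:elim}
W(Y)=\sum_{j=0}^Ju_jg_j+u'F+u''(F_0Z-1)
\end{equation}
over $\Q$ in which $W\ne0$ and all degrees are bounded in terms of $s$, $h$, $r$ and $F$.

Regard \eqref{E:elim} as a homogeneous linear system for the coefficients of $W$, $u_j$, $u'$ and $u''$. The size of this system is bounded in the same terms, and its entries are integers of size $O(H)$. By Cramer's rule, its solution space has a basis of integer vectors of size $O(H^{C_1})$. At least one of them has $W\ne0$, and we use that one.

Now substitute $T_j=\theta_j$, $Y=\pi$ and $Z=1/F_0(\theta)$ in \eqref{E:elim}. The last two terms vanish. Theorem \ref{T:Mahler} and \eqref{E:gsmall} give
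$$
H^{-C_2}\ll|W(\pi)|\ll H^{C_1+1}X^{J-m}.
$$
The exponents $C_1$ and $C_2$ do not depend on $m$ or $R$. We may thus choose $m>J+2wD(C_1+C_2+1)$ at the outset, and then the last display is false for large $x$. So for large $x$, fewer than $m$ solutions lie in $[x,x^2]$. \qed

\section{Proof of Lemmas \ref{L:race} and \ref{L:v1}}

\subsection{Proof of Lemma \ref{L:race}}
By Lemma \ref{L:crude} (2), the function \eqref{E:gen} is negligible outside finitely many arcs $q=\xi e^{-t}$ with $t$ in a cone. Let $\xi$ have order $k$, and let $\zeta$ contribute to \eqref{E:gen}. By Lemma \ref{L:crude} (1) and \eqref{E:Parry}, the term $(\zeta q;q)_\infty^{-1}$ is negligible on the arc at $\xi$ if
\begin{equation}\label{E:dominance}
\frac1k\re\sqrt{\Li_2(\zeta^k)}<\lambda_1.
\end{equation}

For $k=1$ and $\zeta\ne\zeta_d^{\pm1}$ we have $|\arg\zeta|>2\pi/d$, so \eqref{E:dominance} follows from Lemma \ref{L:mono}. In general, the left side is at most $\pi/(k\sqrt6)$. If $d\ge5$, this settles every $k\ge2$, because $\lambda_1\ge\re\sqrt{\Li_2(\zeta_5)}>0.72$. If $d=4$, then $\lambda_1>0.60$, which settles $k\ge3$. In the remaining case $d=4$ and $k=2$, we have $\zeta^2\in\{-1,\zeta_3^{\pm1}\}$, and Lemma \ref{L:mono} applies again.

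Only the two conjugate terms $\zeta=\zeta_d^{\pm1}$ on the arc at $1$ are left. By \eqref{E:EM},
$$
\frac1{(\zeta_de^{-t};e^{-t})_\infty}\sim\sqrt{1-\zeta_d}\;e^{\lambda^2/t}\left(1+\frac{\zeta_d}{12(1-\zeta_d)}\,t+\cdots\right),
$$
where the series has coefficients in $\Q(\zeta_d)$. Lemma \ref{L:Wright} completes the proof. \qed

\subsection{Proof of Lemma \ref{L:v1}: the arcs away from $\pm i$}
The behaviour of $v_1$ near roots of unity was found in \cite{FMRS} by means of contour integrals, and we use the same device. We give a full argument because we need exponentially small errors on the whole circle, as well as the value of $A_1$. In this case
$$
\lambda_1^2=\tfrac18\LL\left(\tfrac\pi6\right)>0.063.
$$
For $\re\omega=1$ and $S\ge0$, define
$$
E_\pm(S,\omega):=-\int_0^S\log\left|e^{\omega x}\pm e^{-\omega x}\right|dx=-\frac{S^2}2+\re\frac{\Li_2(\mp1)-\Li_2\left(\mp e^{-2\omega S}\right)}{2\omega}.
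$$

\begin{lemma}\label{L:E}
We have $E_-\le\frac12$ and $E_+\le\frac{\pi^2}{168}<0.059$.
\end{lemma}

\begin{proof}
The first bound follows from $|2\sinh\omega x|\ge2x$. For the second, write $\omega=1+iT$ and $\rho:=1/|\omega|$. We have $|\cosh\omega x|\ge|\cos Tx|$, and $\int_0^y\log(2\cos x)\,dx\ge0$ for $0\le y\le\frac\pi2$. Hence $E_+\le0$ if $|T|S\le\frac\pi2$. Otherwise $S\ge\frac{\pi\rho}2$. Using $|\Li_2(z)|\le\frac{\pi^2}6|z|$ and $\re(1/\omega)=\rho^2$, we then find
$$
E_+\le-\frac{\pi^2\rho^2}8-\frac{\pi^2\rho^2}{24}+\frac{\pi^2}{12}\rho e^{-\pi\rho}=\frac{\pi^2}{12}\left(\rho e^{-\pi\rho}-2\rho^2\right).
$$
This is negative for $\rho\ge\frac12$. For $\rho\le\frac12$, convexity gives $e^{-\pi\rho}\le1-\frac32\rho$, and $\rho-\frac72\rho^2\le\frac1{14}$.
\end{proof}

The $m$-th term of $v_1$ is
$$
T_m(q):=q^{\frac{m(m+1)}2}\frac{(-q^{2m+2};q^2)_\infty}{(-q^2;q^2)_\infty}.
$$
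By Lemma \ref{L:crude} (2), $v_1$ is negligible outside finitely many arcs $q=\xi e^{-t}$ with $t$ in a cone. If $\xi^2$ has order $k$, then Lemma \ref{L:crude} (1) gives, uniformly in $m$,
$$
\log|T_m(q)|=-\frac{m\sigma}2+\frac{E_\pm(km\sigma,t/\sigma)+o(1)}{k^2\sigma},
$$
with the upper sign for odd $k$ and the lower sign for even $k$. Sum over $m$ and apply Lemma \ref{L:E}. Since both $0.059$ and $\frac1{32}$ are less than $\lambda_1^2$, the function $v_1$ is negligible on the arc unless $k=2$, that is, unless $\xi=\pm i$.

\subsection{Proof of Lemma \ref{L:v1}: the arcs at $\pm i$}
These two arcs give conjugate contributions, so let $q=ie^{-t}$. With $Q=e^{-2t}$, the transformation law of the Dedekind eta function gives
\begin{equation}\label{E:eta}
(-q^2;q^2)_\infty=\frac{(Q;Q)_\infty(Q^4;Q^4)_\infty}{(Q^2;Q^2)_\infty^2}=\exp\left(-\frac{\pi^2}{48t}+\frac t{12}+O\left(e^{-\delta/\sigma}\right)\right)
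\end{equation}
for some $\delta>0$. For $\ve=\pm1$ define the entire function
$$
F_\ve(u):=\exp\left(\frac{\pi i}8+\frac t8-\frac{u^2+\ve\pi iu}{8t}\right)\frac{\left(\ve e^{-u-t};-e^{-2t}\right)_\infty}{(-q^2;q^2)_\infty}.
$$
Then $T_m(q)=F_\ve((2m+1)t)$ for $\ve=(-1)^m$. By Lemma \ref{L:crude} (1), uniformly for $\re u\ge0$,
$$
\log|F_\ve(u)|=\re\frac{\Psi_\ve(u)}t+o\left(\frac1\sigma\right),\qquad\Psi_\ve(u):=\frac18\left(\frac{\pi^2}6-\Li_2\left(e^{-2u}\right)-u^2-\ve\pi iu\right).
$$
We have $\re\Psi_\ve'(u)=-\frac14\log|2\sinh u|$. For $0\le y\le\frac\pi2$, formula \eqref{E:dilog} gives
\begin{equation}\label{E:Psi}
\Psi_\ve(-\ve iy)=-\frac{\ve i\LL(y)}4,\qquad\Psi_\ve(\ve iy)=\frac{\pi y+\ve i\LL(y)}4.
\end{equation}

Let $\mathcal C_{\pm1}$ be the path that runs from $0$ to $\pm\frac{\pi i}2$ and then to infinity in the direction of $t$. The function $\chi(u):=i\exp(-\frac{\ve\pi iu}{2t})$ equals $1$ exactly when $u/t\in\ve+4\Z$. Since $F_\ve$ has Gaussian decay between the two paths, the residue theorem gives
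\begin{equation}\label{E:contour}
\sum_{(-1)^m=\ve}T_m(q)=\frac1{4t}\left(\int_{\mathcal C_{-\ve}}-\int_{\mathcal C_\ve}\right)\frac{F_\ve(u)}{1-\chi(u)}\,du.
\end{equation}
As $t$ lies in a cone, $u/t$ stays at distance $\gg1$ from $\ve+4\Z$ on both paths. Therefore $(1-\chi)^{-1}=1+O(|\chi|)$ on $\mathcal C_{-\ve}$, where $|\chi|\le1$, and $(1-\chi)^{-1}=O(|\chi|^{-1})$ on $\mathcal C_\ve$.

Consider first the vertical segments. By \eqref{E:Psi}, the two $O$-terms lead to integrands of size $\exp(\re(W/t)+o(1/\sigma))$, where $W=\frac14(-cy\pm i\LL(y))$ and $c\in\{\pi,2\pi\}$. For $0<y<\frac\pi2$,
$$
\frac{|W|+\re W}2<\frac{|\im W|}2\le\lambda_1^2,
$$
and the left side vanishes at both endpoints. By compactness and \eqref{E:Parry}, these terms are negligible.

Next consider the rays $u=\pm\frac{\pi i}2+St/\sigma$ with $S\ge0$. At $S=0$, our bounds for the integrand in \eqref{E:contour} are at most $e^{o(1/\sigma)}$, because $\LL(\frac\pi2)=0$. Along each ray $|\chi|$ is constant, while $\re(\Psi_\ve/t)$ changes by $E_+(S,t/\sigma)/(4\sigma)$. By Lemma \ref{L:E} and the estimate $E_+=-S^2/2+O(1)$, both rays are negligible.

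Up to a negligible error, we have thus shown that $v_1(ie^{-t})=S_+(t)+S_-(t)$, where
$$
S_\ve(t):=\frac1\hbar\int_0^{\pi/2}F_\ve(-\ve iy)\,dy,\qquad\hbar:=4\ve it.
$$
The integrand has size $\exp(\LL(y)\re(1/\hbar)+o(1/\sigma))$. By \eqref{E:Parry}, $S_\ve$ is negligible outside any sector around $\arg t=-\frac{\ve\pi}4$. In a narrow sector of this kind we have $\re(1/\hbar)\gg1/|\hbar|$, so the expansion of $S_\ve$ comes from a neighbourhood of $y=\frac\pi6$. There we apply \eqref{E:EM} to both factors of
$$
\left(\ve e^{-u-t};-e^{-2t}\right)_\infty=\left(\ve e^{-u-t};e^{-4t}\right)_\infty\left(-\ve e^{-u-3t};e^{-4t}\right)_\infty.
$$
The logarithm of this product is
$$
-\frac{\Li_2(e^{-2u})}{8t}+\frac\ve4\log\tanh\frac u2+\frac t{12(e^{2u}-1)}+\cdots.
$$
Together with \eqref{E:eta}, this yields
$$
F_\ve(-\ve iy)\sim g(y)\exp\left(\frac{\LL(y)}\hbar+\frac{\hbar\cot y}{96}+\cdots\right),\qquad g(y):=\left(\tan\frac y2\right)^{\frac\ve4},
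$$
where the coefficients of the higher powers of $\hbar$ are rational functions of $e^{iy}$ over $\Q(i)$. At $y=\frac\pi6$ we have
$$
a:=-\LL''=\sqrt3,\qquad\LL'''=4,\qquad\LL''''=-8\sqrt3,\qquad\frac{g'}g=\frac\ve2,\qquad\frac{g''}g=\frac14-\frac{\ve\sqrt3}2.
$$
Laplace's method now gives
$$
S_\ve(t)\sim g_\ve\sqrt{\frac{2\pi}{\sqrt3\,\hbar}}\;e^{\LL(\pi/6)/\hbar}\left(1+c_\ve\hbar+\cdots\right),\qquad g_\ve:=\big(2-\sqrt3\big)^{\frac\ve4}.
$$
The series has algebraic coefficients, and
$$
c_\ve=\frac{g''}{2ag}+\frac{g'\LL'''}{2a^2g}+\frac{\LL''''}{8a^2}+\frac{5(\LL''')^2}{24a^3}+\frac{\sqrt3}{96}=\frac{77\sqrt3}{864}+\frac\ve{12}.
$$

Adding the arcs at $i$ and $-i$, we obtain for some $\eta>0$
$$
V_1(n)=2\re\left(\frac{i^{-n}}{2\pi i}\int_{\sigma-iM\sigma}^{\sigma+iM\sigma}\left(S_-(t)+(-1)^n\,\overline{S_+(\bar t)}\right)e^{nt}\,dt\right)+O\left(e^{(2\lambda_1-\eta)N}\right).
$$
Both terms of the integrand have expansions in $\hbar=-4it$ with the exponential factor $e^{\lambda^2/t}$. Their leading terms do not cancel, since $g_-/g_+=\sqrt{2+\sqrt3}$ lies strictly between $1$ and $2$. Lemma \ref{L:Wright} therefore gives \eqref{E:osc} on each class modulo $4$, with $\kappa=-\frac12$, algebraic $A_j$, and
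$$
A_1=-4i\,\frac{g_-c_-+(-1)^ng_+c_+}{g_-+(-1)^ng_+}.
$$
Finally, $c_-=0.071\ldots$ and $c_+=0.237\ldots$, so $c_+/c_->3>g_-/g_+$. The numerator is therefore nonzero for both parities of $n$, and $\im A_1\ne0$. \qed

\end{document}
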